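\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\M}{\mathbf M}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Lp}{\mathbb L}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{A short proof of the equivalence between dimensional Wasserstein
contractions and the curvature-dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolley, Gentil, Guillin and Kuwada characterized the curvature-dimension
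condition by same-time Wasserstein contraction inequalities containing a
difference of entropies. We give a short proof of their theorem. For the main
implication, from contraction to curvature, we run two heat kernels at different
speeds and eliminate the entropies by completing a square. The same argument
covers weighted manifolds and metric measure spaces, and local compactness is not
needed.
\end{abstract}

\section*{Introduction}

A lower bound on the Ricci curvature of a complete manifold can be read on its
heat semigroup $(P_t)_{t\ge0}$. By a theorem of von Renesse and Sturm \cite{vRS},
$\mathrm{Ric}\ge R$ exactly when
\begin{equation}\label{eq-free}
W_2(P_tf\mu,P_tg\mu)\le e^{-Rt}\,W_2(f\mu,g\mu)
\end{equation}
for all $t\ge0$ and all probability densities $f,g$ with respect to the
Riemannian measure $\mu$. This bound does not see the dimension. For a diffusion
generator $L$ with carr\'e du champ $\Gamma$, the dimension enters through the
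$CD(R,m)$ condition
\begin{equation}\label{eq-cd}
\frac12L\Gamma(f)-\Gamma(f,Lf)\ge R\,\Gamma(f)+\frac1m(Lf)^2,
\end{equation}
which has been related to the distance $W_2$ in two ways.

\begin{itemize}
\item One may compare two solutions at \emph{different times}, as in
\cite{BGL,EKS,K}. For $R=0$ the bound is
\[
W_2^2(P_sf\mu,P_tg\mu)\le W_2^2(f\mu,g\mu)+2m(\sqrt t-\sqrt s)^2 .
\]
Such estimates are dual to the gradient bound of Bakry and Ledoux \cite{BL}, and
they are equivalent to $CD(R,m)$.

\item One may keep the \emph{same time} and improve \eqref{eq-free} by a squared
difference of entropies. This was done in \cite{BGG} in Euclidean space and in
\cite{G} on compact manifolds. Bolley, Gentil, Guillin and Kuwada \cite{BGGK}
then proved, on metric measure spaces, that the improved inequalities are also
equivalent to $CD(R,m)$.
\end{itemize}

Most of \cite{BGGK} is devoted to recovering $CD(R,m)$ from the contraction. Its
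authors point out that the usual test on two nearby Dirac masses fails, because
in Euclidean space the two heat kernels have equal entropies. They perturb a
density along an approximate geodesic instead. In a nonsmooth space this requires
a weighted Dirichlet form and its semigroup, three asymptotic estimates along the
perturbation, and a final localization by a partition of unity.

In this paper we show that Dirac masses do suffice, provided that the two heat
kernels run at \emph{different speeds}. The same-time contraction controls their
common motion, and the dimension-free evolution variational inequality controls
the extra motion of the faster one. The first bound is quadratic in the
difference of entropies and the second is linear in it. Completing the square
removes the entropies and leaves a two-time estimate
(Proposition~\ref{prop-two}). This step appears to be new, and it replaces all
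the constructions listed above.

The other ideas are borrowed. Heat flows with different time scales occur in
\cite{EKS,K}, where two-time estimates are deduced from the curvature-dimension
condition. The way back from such an estimate to \eqref{eq-cd} is Kuwada's
duality \cite{K,EKS}. We prove the version we need in full, using the Hopf-Lax
formula as in \cite{BGL}. On a metric measure space we rely on two known
theorems, both also used in \cite{BGGK}. One is the dimension-free theory of
Ambrosio, Gigli and Savar\'e. The other is the dimensional evolution variational
inequality of Erbar, Kuwada and Sturm. As in \cite{BGGK}, the latter serves only
for the direct implication, from $CD(R,m)$ to contraction. No result of
\cite{BGGK} is assumed.

Section~\ref{sec-main} contains the statement and the quoted results, and
Section~\ref{sec-first} the two easier implications. The converse is motivated in
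Section~\ref{sec-strategy} and proved in Section~\ref{sec-rem}.
Section~\ref{sec-rmt} reduces the case of manifolds to that of metric measure
spaces.

\section{Main result}\label{sec-main}

We work in the two settings of \cite{BGGK}.

A \emph{Riemannian Markov triple} ($RMT$) is a complete connected smooth
Riemannian manifold $\M$ with a measure $d\mu=e^{-V}dx$, where $V$ is smooth, and
with the Markov semigroup generated by $L=\Delta-\nabla V\cdot\nabla$. Here
$\Gamma(f)=|\nabla f|^2$, and $CD(R,m)$ means that \eqref{eq-cd} holds for all
$f\in\mathcal C_c^\infty(\M)$.

A \emph{$REM$ space} is a Riemannian energy measure space $(\X,\tau,\mu,\E)$ in
the sense of \cite[Def.~3.16]{AGS}, whose intrinsic distance $d$ satisfies
\begin{equation}\label{eq-growth}
\int e^{-\alpha d(o,x)^2}d\mu(x)<\infty\qquad\text{for some }o\in\X,\ \alpha>0 .
\end{equation}
In contrast with \cite{BGGK}, we do not assume local compactness. We use the
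following properties, from \cite[Sec.~3.3]{AGS}. The space $(\X,d)$ is a complete
separable length space and $\mu$ has full support. The Dirichlet form $\E$ has a
carr\'e du champ $\Gamma$, a generator $L$ and a mass preserving symmetric
semigroup $(P_t)_{t\ge0}$. Write $\Lip_b(\X)$ for the bounded Lipschitz functions
and $|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. Then
$\Gamma(f)\le|\nabla f|^2$ a.e.\ for $f\in\Lip_b(\X)\cap\D(\E)$, and
\begin{equation}\label{eq-cheeger}
\E(f)=\inf\Big\{\liminf_{n\to\infty}\int|\nabla f_n|^2d\mu\ ;\
f_n\in\Lip_b(\X),\ f_n\to f\text{ in }\Lp^2(\mu)\Big\}.
\end{equation}
The \emph{weak $CD(R,m)$ condition}, for $m\in(0,\infty]$, is the inequality
\begin{equation}\label{eq-weak}
\frac12\int\Gamma(f)Lg\,d\mu-\int\Gamma(f,Lf)g\,d\mu
\ge R\int\Gamma(f)g\,d\mu+\frac1m\int(Lf)^2g\,d\mu
\end{equation}
for all $f\in\D(L)$ with $Lf\in\D(\E)$ and all nonnegative
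$g\in\D(L)\cap\Lp^\infty(\mu)$ with $Lg\in\Lp^\infty(\mu)$.

\medskip

In both settings $\Pp_2$ is the space of probability measures with finite second
moment, endowed with the quadratic Wasserstein distance $W_2$. We let $\mathcal A$
be the set of probability densities $f$ with $f\mu\in\Pp_2$, and we write
$\Ent(f)=\Ent(f\mu)=\int f\log f\,d\mu$. Finally $s_r(x)$ stands for
$\sin(\sqrt r\,x)/\sqrt r$, for $x$, or for $\sinh(\sqrt{-r}\,x)/\sqrt{-r}$,
according as $r>0$, $r=0$ or $r<0$.

\begin{thm}[\cite{BGGK}]\label{thm-main}
Let $R\in\R$ and $m\in(0,\infty)$. On a $RMT$ or a $REM$ space, of finite or
infinite measure, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] the $CD(R,m)$ condition holds (in its weak form on a $REM$ space);
\item[\rm(ii)] for all $t\ge0$ and $f,g\in\mathcal A$,
\begin{multline*}
s_{\frac Rm}\Big(\frac12W_2(P_tf\mu,P_tg\mu)\Big)^2
\le e^{-2Rt}s_{\frac Rm}\Big(\frac12W_2(f\mu,g\mu)\Big)^2\\
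-2m\int_0^te^{-2R(t-u)}\sinh^2\Big(\frac{\Ent(P_uf)-\Ent(P_ug)}{2m}\Big)du;
\end{multline*}
\item[\rm(iii)] for all $t\ge0$ and $f,g\in\mathcal A$,
\[
W_2^2(P_tf\mu,P_tg\mu)\le e^{-2Rt}W_2^2(f\mu,g\mu)
-\frac2m\int_0^te^{-2R(t-u)}\big(\Ent(P_uf)-\Ent(P_ug)\big)^2du.
\]
\end{enumerate}
On a $RMT$, assuming {\rm(iii)} for smooth $f,g\in\mathcal A$ is enough to obtain
{\rm(i)}.
\end{thm}

It is understood in (ii) and (iii) that $P_t$ maps $\mathcal A$ into itself, so
that the distances are defined. The entropies will turn out to be finite for
$u>0$. Until this is known, we only use that the integral terms are nonnegative.

\medskip

We now state the two results on which the proof rests. We write $d^+/dt$ for the
upper right derivative. Recall that a continuous function on an interval is
nonincreasing if this derivative is nonpositive at every interior point. Hence
Gronwall's lemma applies to such derivatives.

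\begin{known}[Dimension-free theory]\label{thm-A}
On a $REM$ space, the weak $CD(R,\infty)$ condition holds if and only if
\eqref{eq-free} holds for all $t\ge0$ and $f,g\in\mathcal A$. In this case
$f\mu\mapsto P_tf\mu$ extends to a semigroup on $\Pp_2$ with the following
properties.
\begin{enumerate}
\item[\rm(a)] The map $P_t$ is $e^{-Rt}$-Lipschitz on $\Pp_2$. Each curve
$t\mapsto P_t\nu$ is continuous on $[0,\infty)$ and locally Lipschitz on
$(0,\infty)$.
\item[\rm(b)] For a bounded Borel function $h$, the function
$x\mapsto\int h\,dP_t\delta_x$ is a version of $P_th$. If $t>0$ and
$h\in\Lp^2(\mu)\cap\Lp^\infty(\mu)$, then $P_th$ has a version in $\Lip_b(\X)$.
\item[\rm(c)] For $\nu\in\Pp_2$ and $t>0$, the measure $P_t\nu$ has a density,
and $t\mapsto\Ent(P_t\nu)$ is finite and continuous on $(0,\infty)$. For every
$\sigma\in\Pp_2$ of finite entropy and every $t>0$,
\begin{equation}\label{eq-evi}
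\frac{d^+}{dt}W_2^2(P_t\nu,\sigma)\le
2\big(\Ent(\sigma)-\Ent(P_t\nu)\big)-R\,W_2^2(P_t\nu,\sigma).
\end{equation}
\end{enumerate}
\end{known}

See \cite[Prop.~3.2, Thm.~3.17, Cor.~3.18, Thm.~4.17]{AGS} and
\cite[Thm.~6.1]{AGMR}. The regularity in time holds for any solution of
\eqref{eq-evi}, see \cite[Thm.~3.5]{MS}.

\begin{known}[{\cite[Thms.~2 and~7]{EKS}}]\label{thm-B}
On a $REM$ space satisfying the weak $CD(R,m)$ condition, let
$\nu,\sigma\in\Pp_2$, with $\sigma$ of finite entropy. Then
$S(t)=s_{R/m}\big(\frac12W_2(P_t\nu,\sigma)\big)^2$ satisfies, for a.e.\ $t>0$,
\[
S'(t)+R\,S(t)\le\frac m2\Big(1-e^{(\Ent(P_t\nu)-\Ent(\sigma))/m}\Big).
\]
\end{known}

Sections~\ref{sec-first} and~\ref{sec-rem} take place in a $REM$ space. We assume
that $\X$ is not a single point, since otherwise there is nothing to prove. Being
a length space, $\X$ then has no isolated point.

\section{Proof of Theorem~\ref{thm-main}: the direct implications}\label{sec-first}

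For $f,g\in\mathcal A$ we write $H(u)=\Ent(P_uf)-\Ent(P_ug)$.

\subsubsection*{Proof of (i) $\Rightarrow$ (ii)}

This step is the same as in \cite{BGGK}. Theorems~\ref{thm-A} and~\ref{thm-B}
both apply. Let
$\Lambda(u,v)=s_{R/m}\big(\frac12W_2(P_uf\mu,P_vg\mu)\big)^2$. For $u,h>0$,
integrate the inequality of Theorem~\ref{thm-B} in the first variable from
$(u,u)$ to $(u+h,u)$, and then in the second variable up to $(u+h,u+h)$. Add the
results, divide by $h$ and let $h\to0$. Since $\Lambda$ and the entropies are
continuous at positive times,
\[
\frac{d^+}{du}\Lambda(u,u)+2R\,\Lambda(u,u)
\le\frac m2\big(2-e^{H(u)/m}-e^{-H(u)/m}\big)=-2m\sinh^2\frac{H(u)}{2m}.
\]
Gronwall's lemma on $[\varepsilon,t]$ gives (ii) in the limit $\varepsilon\to0$.

\subsubsection*{Proof of (ii) $\Rightarrow$ (iii)}

Like \cite[Prop.~2.22]{EKS} and \cite{BGGK}, we subdivide a path. Fix $t>0$, and
for $f,g\in\mathcal A$ put
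\[
W=W_2(f\mu,g\mu),\qquad W_t=W_2(P_tf\mu,P_tg\mu),\qquad
I=\frac2m\int_0^te^{2Ru}H(u)^2du .
\]
Let $\rho(r)=2s_{R/m}(r/2)$, so that $\rho(r)\sim r$ at $0$. Since
$\sinh^2x\ge x^2$, (ii) gives
\begin{equation}\label{eq-rho}
e^{2Rt}\rho(W_t)^2+I\le\rho(W)^2 .
\end{equation}

We first check that $W_t\to0$ as $W\to0$, uniformly in $f,g$. For $R\le0$ this
follows from $\rho(r)\ge r$. For $R>0$, the function $\rho$ increases on
$[0,\ell]$, where $\ell=\pi\sqrt{m/R}$. Suppose that $W<\ell$, and apply
\eqref{eq-rho} to $f$ and $g_\theta=(1-\theta)f+\theta g$, $\theta\in[0,1]$. As
$W_2(f\mu,g_\theta\mu)\le W$, the continuous function
$\theta\mapsto W_2(P_tf\mu,P_tg_\theta\mu)$ never takes the value $\ell$. It
vanishes at $0$, so $W_t<\ell$, and then $W_t\le W$ by \eqref{eq-rho}. In both
cases \eqref{eq-rho} now yields
\begin{equation}\label{eq-local}
e^{2Rt}W_t^2+I\le(1+o(1))\,W^2\qquad\text{uniformly as }W\to0 .
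\end{equation}

The space $\Pp_2$ is a length space \cite[Prop.~2.10]{S}, and the absolutely
continuous measures are dense in it. Hence any $f,g\in\mathcal A$ are joined by
finite chains in $\mathcal A$ with arbitrarily small steps and with total length
arbitrarily close to $W$. Consequently, if a function $D$ on
$\mathcal A\times\mathcal A$ satisfies the triangle inequality and
$D\le(1+o(1))W$ uniformly as $W\to0$, then $D\le W$ everywhere.

By \eqref{eq-local} this applies to $D=e^{Rt}W_t$, which proves \eqref{eq-free}.
The entropies are therefore finite at positive times, by Theorem~\ref{thm-A}.
Then $D=(e^{2Rt}W_t^2+I)^{1/2}$ satisfies the triangle inequality as well, by
Minkowski's inequality. For this choice, $D\le W$ is (iii).

\section{Strategy of the converse proof}\label{sec-strategy}

This section is only motivation. Let $X$ and $Y$ be two gradient flow
trajectories of a smooth function $F$ on $\R^d$ with $\nabla^2F\ge R$. Run them
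at speeds $s\le t$, and put $w(r)=|X_{rs}-Y_{rt}|^2$ and
$H=F(X_{rs})-F(Y_{rt})$. Omitting the time indices,
\[
w'=-2s\,(X-Y)\cdot\big(\nabla F(X)-\nabla F(Y)\big)+2(t-s)\,(X-Y)\cdot\nabla F(Y).
\]
The analogue of (iii) bounds the first term by $-s(2Rw+2H^2/m)$. The analogue of
\eqref{eq-evi} bounds the second by $(t-s)(2H-Rw)$. Whatever the value of $H$,
\begin{equation}\label{eq-square}
2(t-s)H-\frac{2s}mH^2\le\frac{m(t-s)^2}{2s}.
\end{equation}
So $w$ satisfies a differential inequality which contains $m$ but not $F$.

For the heat kernels $P_{rs}\delta_x$ and $P_{rt}\delta_y$ on $\R^m$, the
difference of entropies is $\frac m2\log(t/s)$. To first order in $t-s$, this is
the value $H=m(t-s)/(2s)$ which gives equality in \eqref{eq-square}. Thus no
information on the dimension is lost as $s\to t$.

\section{The converse in a Riemannian energy measure space}\label{sec-rem}

Assume (iii). Dropping the integral gives \eqref{eq-free}, so Theorem~\ref{thm-A}
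applies. For $s,t>0$ define the continuous symmetric function
\[
\kappa(s,t)=\frac{m}{2\min(s,t)}\int_0^1e^{-R(s+t)r}dr .
\]

\subsection{Two heat kernels at different speeds}

\begin{prop}\label{prop-two}
For all $x,y\in\X$ and $s,t>0$,
\begin{equation}\label{eq-two}
W_2^2(P_s\delta_x,P_t\delta_y)\le e^{-R(s+t)}d(x,y)^2+\kappa(s,t)\,(t-s)^2 .
\end{equation}
\end{prop}

\begin{proof}
By symmetry we may take $s\le t$. Set $\alpha_r=P_{rs}\delta_x$,
$\beta_r=P_{rt}\delta_y$ and $w(r)=W_2^2(\alpha_r,\beta_r)$. The function $w$ is
continuous on $[0,1]$. Fix $r\in(0,1)$ and let $H=\Ent(\alpha_r)-\Ent(\beta_r)$.

For $h>0$, first move the faster kernel alone, to $\beta'=P_{h(t-s)}\beta_r$. By
\eqref{eq-evi} with $\sigma=\alpha_r$,
\[
W_2^2(\alpha_r,\beta')\le w(r)+h(t-s)\big(2H-Rw(r)\big)+o(h).
\]
Then move both kernels for the time $hs$, which takes $\alpha_r$ to
$\alpha_{r+h}$ and $\beta'$ to $\beta_{r+h}$. The measures $\alpha_r$ and
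$\beta'$ have densities in $\mathcal A$, so (iii) applies to them. By the
continuity of the entropy at positive times, it gives
\[
w(r+h)\le e^{-2Rhs}\,W_2^2(\alpha_r,\beta')-\frac{2hs}m\,H^2+o(h).
\]
Combining the two bounds and using \eqref{eq-square},
\[
\frac{d^+w}{dr}\le-R(s+t)\,w+2(t-s)H-\frac{2s}mH^2
\le-R(s+t)\,w+\frac{m(t-s)^2}{2s}.
\]
Since $w(0)=d(x,y)^2$, Gronwall's lemma on $[0,1]$ gives \eqref{eq-two}.
\end{proof}

\subsection{The gradient estimate}

For a bounded Borel function $h$ we always use the version
$P_th(x)=\int h\,dP_t\delta_x$. It is Lipschitz when $h$ is, by
Theorem~\ref{thm-A}(a). Put $c(t)=1/\kappa(t,t)$, and note that $c(t)\sim2t/m$ as
$t\to0$.

\begin{prop}\label{prop-grad}
For all $f\in\D(\E)$ and $t>0$,
\begin{equation}\label{eq-grad}
e^{2Rt}\,\Gamma(P_tf)+c(t)\,(LP_tf)^2\le P_t\Gamma(f)\qquad\mu\text{-a.e.}
\end{equation}
\end{prop}

\begin{proof}
In the first two steps $f$ belongs to $\Lip_b(\X)\cap\Lp^2(\mu)$.

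\emph{Step 1: regularity in time.} Taking $x=y$ in \eqref{eq-two} gives
\[
\|P_sf-P_uf\|_\infty\le\Lip(f)\sqrt{\kappa(s,u)}\,|s-u|,
\]
so $LP_uf\in\Lp^2(\mu)\cap\Lp^\infty(\mu)$ for every $u>0$. By
Theorem~\ref{thm-A}(b), $LP_{t/2}f=P_{t/4}LP_{t/4}f$ has a version
$\varphi\in\Lip_b(\X)$. For $u>t/2$ we take $P_{u-t/2}\varphi$ as our version of
$LP_uf$. It is jointly continuous in time and space, by Theorem~\ref{thm-A}(a).
For $s>t/2$, the identity $P_sf-P_tf=\int_t^sLP_uf\,du$ holds a.e., hence
everywhere by continuity. Therefore
\begin{equation}\label{eq-time}
P_sf(y)-P_tf(y)=(s-t)\big(LP_tf(x)+o(1)\big)\qquad\text{as }(s,y)\to(t,x).
\end{equation}

\emph{Step 2: duality.} We prove that, at every $x\in\X$,
\begin{equation}\label{eq-slope}
e^{2Rt}|\nabla P_tf|^2+c(t)\,(LP_tf)^2\le P_t\big(|\nabla f|^2\big).
\end{equation}
For $r>0$ let $Q_rf(z)=\inf_{z'}\{f(z')+d(z,z')^2/(2r)\}$. Only the points with
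$d(z,z')\le2r\Lip(f)$ matter in this infimum, so
\[
0\le\frac{f(z)-Q_rf(z)}r\le\frac12\sup_{0<d(z,z')\le2r\Lip(f)}
\Big(\frac{f(z)-f(z')}{d(z,z')}\Big)^2\le\frac12\Lip(f)^2 .
\]
By dominated convergence it follows that
\begin{equation}\label{eq-HL}
\liminf_{r\to0}\frac{P_tQ_rf(x)-P_tf(x)}r\ge-\frac12P_t\big(|\nabla f|^2\big)(x).
\end{equation}
On the other hand, integrate $Q_rf(z)\le f(z')+d(z,z')^2/(2r)$ against an optimal
coupling of $P_t\delta_x$ and $P_s\delta_y$. By \eqref{eq-two},
\begin{equation}\label{eq-dual}
P_tQ_rf(x)\le P_sf(y)+\frac{e^{-R(s+t)}d(x,y)^2+\kappa(s,t)(s-t)^2}{2r}.
\end{equation}
Inequality \eqref{eq-slope} is unchanged when $f$ is replaced by $-f$. We may
thus assume that there are points $y_n\to x$, $y_n\ne x$, with
\[
\frac{P_tf(x)-P_tf(y_n)}{d(x,y_n)}\longrightarrow|\nabla P_tf|(x).
\]
Given $a>0$ and $b\in\R$, use \eqref{eq-dual} with $y=y_n$, $r=d(x,y_n)/a$ and
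$s=t+br$. Subtract $P_tf(x)$, divide by $r$ and let $n\to\infty$. By
\eqref{eq-time} and \eqref{eq-HL},
\[
-\frac12P_t\big(|\nabla f|^2\big)(x)\le
-a\,|\nabla P_tf|(x)+\frac{e^{-2Rt}a^2}2+b\,LP_tf(x)+\frac{b^2}{2c(t)}.
\]
Taking the infimum over $a$ and $b$ gives \eqref{eq-slope}.

\emph{Step 3: approximation.} Let $f\in\D(\E)$. By \eqref{eq-cheeger} there are
$f_n\in\Lip_b(\X)\cap\D(\E)$ with $f_n\to f$ in $\Lp^2(\mu)$ and
$\int|\nabla f_n|^2d\mu\to\E(f)$. Since $\Gamma(f_n)\le|\nabla f_n|^2$, we have
$\limsup\E(f_n)\le\E(f)$, so $f_n\to f$ in the Hilbert space $\D(\E)$. The
nonnegative functions $|\nabla f_n|^2-\Gamma(f_n)$ then have integrals tending to
$0$, whence $|\nabla f_n|^2\to\Gamma(f)$ in $\Lp^1(\mu)$. Moreover
$\Gamma(P_tf_n)\to\Gamma(P_tf)$ and $(LP_tf_n)^2\to(LP_tf)^2$ in $\Lp^1(\mu)$.
Apply \eqref{eq-slope} to $f_n$, use $\Gamma(P_tf_n)\le|\nabla P_tf_n|^2$, and
pass to the limit.
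\end{proof}

\subsection{Conclusion of the proof}

The implication (iii) $\Rightarrow$ (i) follows from
Proposition~\ref{prop-grad} and the next standard lemma (compare
\cite[Cor.~2.3]{AGS} and \cite[Thm.~5]{EKS}).

\begin{lem}\label{lem-diff}
Suppose that \eqref{eq-grad} holds for all $f\in\D(\E)$ and $t>0$, with some
function $c$ such that $c(t)\sim2t/m$ as $t\to0$. Then the weak $CD(R,m)$
condition holds.
\end{lem}

\begin{proof}
Let $f,g$ be as in \eqref{eq-weak}. Multiply \eqref{eq-grad} by $g$, integrate,
and subtract $\int\Gamma(f)g\,d\mu$ from both sides. Since $P_t$ is symmetric and
$P_tg-g=\int_0^tP_uLg\,du$, we get
\[
\int\frac{e^{2Rt}\Gamma(P_tf)-\Gamma(f)}t\,g\,d\mu
+\frac{c(t)}t\int(P_tLf)^2g\,d\mu
\le\frac1t\int_0^t\!\int P_u\Gamma(f)\,Lg\,d\mu\,du .
\]
As $t\to0$ we have $P_t\Gamma(f)\to\Gamma(f)$ in $\Lp^1(\mu)$ and $P_tLf\to Lf$
in $\Lp^2(\mu)$. Also $(P_tf-f)/t\to Lf$ in $\D(\E)$, because $Lf\in\D(\E)$. The
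functions $g$ and $Lg$ are bounded, so in the limit
\[
2R\int\Gamma(f)g\,d\mu+2\int\Gamma(f,Lf)g\,d\mu+\frac2m\int(Lf)^2g\,d\mu
\le\int\Gamma(f)Lg\,d\mu .
\]
This is \eqref{eq-weak}.
\end{proof}

Theorem~\ref{thm-main} is now proved for $REM$ spaces.

\section{The case of a Riemannian Markov triple}\label{sec-rmt}

A $RMT$ satisfying \eqref{eq-growth} is a $REM$ space. It remains to check
\eqref{eq-growth} and to compare the two forms of the curvature-dimension
condition. We use three classical facts on weighted manifolds.
\begin{itemize}
\item The contraction \eqref{eq-free} implies $CD(R,\infty)$. See \cite{vRS}, and
\cite[Thm.~2.3.3]{W14} for the weighted case.
\item The condition $CD(R,\infty)$ implies \eqref{eq-growth}
\cite[Thms.~4.9 and~4.24]{S}.
\item The condition $CD(R,m)$ implies \eqref{eq-grad} for
$f\in\mathcal C_c^\infty(\M)$, with $c(t)=\frac2m\int_0^te^{2Ru}du$. See
\cite{BL} and \cite[Thm.~1.1]{W11}.
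\end{itemize}

Each of (ii) and (iii) implies \eqref{eq-free}; the derivation from (ii) in
Section~\ref{sec-first} did not use \eqref{eq-growth}. Also (i) implies
$CD(R,\infty)$. By the first two facts, each of the three conditions therefore
makes $\M$ a $REM$ space.

Under $CD(R,m)$, the estimate in the third fact extends by density to
$f\in\D(\E)$, and Lemma~\ref{lem-diff} gives the weak $CD(R,m)$ condition.
Conversely, taking $f,g\in\mathcal C_c^\infty(\M)$ in \eqref{eq-weak} and
integrating by parts gives \eqref{eq-cd} at every point. So the equivalence on a
$RMT$ follows from the $REM$ case.

Finally, suppose that (iii) is known only for smooth densities. Every element of
$\mathcal A$ is a limit of smooth ones, simultaneously in $\Lp^1(\mu)$ and for
$W_2$. Since $P_t$ is continuous on $\Lp^1(\mu)$ and $W_2$ is weakly lower
semicontinuous, \eqref{eq-free} holds on all of $\mathcal A$. Apart from
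\eqref{eq-free}, Section~\ref{sec-rem} uses (iii) only for heat kernels at
positive times, and these are smooth. Hence (i) holds, and the proof of
Theorem~\ref{thm-main} is complete.

\end{document}
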